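\documentclass[11pt,reqno]{amsart}

\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\X}{{\mathbb X}}
\newcommand{\mc}{\mathcal}
\newcommand*\diff{\mathop{}\!\mathrm{d}}

\begin{document}

\title[A short proof of ergodicity for random substitutions]{A short proof of ergodicity \\[2mm] for random substitutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Gohlke and Spindeler that the frequency measure of an expanding primitive random substitution is ergodic. The eigenvector equation which defines the measure is read as an identity for Borel sets and applied to an invariant set. Membership in such a set is independent of the first inflation word, and this yields the result. The proof needs no large deviation estimate, no law of large numbers and no ergodic theorem.
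\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A primitive substitution generates a uniquely ergodic subshift, whose invariant measure can be computed from the Perron--Frobenius (PF) eigenvectors of the induced substitution matrices \cite[Ch.~5]{queffelec}. For a random substitution, where the image of each letter is drawn independently from a prescribed distribution, unique ergodicity usually fails. The PF eigenvectors still single out an invariant measure, called the frequency measure. Pattern frequencies for processes of this kind were studied by Peyri\`ere \cite{peyriere} and Koslicki \cite{koslicki}, and the frequency measure was considered by Moll \cite{moll} for the random noble means family and by Rust and Spindeler \cite{rs} in general. Gohlke and Spindeler proved that it is ergodic for every expanding primitive random substitution \cite[Thm.~5.9]{gs}, thereby also closing a gap in the earlier argument of Moll. Their proof first bounds the probability that an inflation word grows slowly, and then obtains large deviation estimates for word frequencies from Cram\'er's theorem. These estimates are carried over to windows of fixed length by a stopping time argument, and the Borel--Cantelli lemma gives almost sure frequencies in the subshift. Later work, such as \cite{gmrs,gm}, quotes the ergodicity from there.

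We avoid all of these steps by working directly with an invariant set $B$ of one-sided sequences. The eigenvector equation says that the frequency measure $\mu$ is reproduced if we apply $\vartheta^n$ to a $\mu$-distributed sequence and then shift to each position of the first inflation word. Whether the resulting sequence lies in $B$ is decided by the \emph{other} inflation words. Restricting to $B$ therefore does not bias the first inflation word, once its type is given. For large $n$, the expected word frequencies in an inflation word are close to those of $\mu$, whatever its type. Hence $\mu(B\cap[v])=\mu(B)\,\mu([v])$ for every cylinder set $[v]$, and $\mu(B)$ is $0$ or $1$. Only first moments occur in this argument.

The ingredients have precedents. On cylinder sets, the identity for $\mu$ that we use appears in the proof of \cite[Prop.~5.8]{gs} and as a renormalisation relation in \cite{gmrs}. It expresses the invariance of $\mu$ under a transfer of measures. Such transfers were studied by B\'edaride, Hilion and Lustig for deterministic morphisms \cite{bhl}, and by Gohlke and Mitchell for recognisable random substitutions \cite[Sec.~6]{gm}; in both settings, they are shown to preserve ergodicity. Proving ergodicity by bounding the density of an invariant set in all cylinders is a method of Knopp \cite{knopp}, and the independence we exploit is the one behind Kolmogorov's zero-one law. Our contribution is to combine these ideas into a direct proof of the general theorem.

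Section~\ref{sec:rs} contains the definitions. Section~\ref{sec:freq} gives the standard PF computation of expected word frequencies, which we include so that no result on random substitutions has to be quoted. In Section~\ref{sec:main}, we construct the frequency measure and prove that it is ergodic. Section~\ref{sec:scope} discusses the scope of the argument.

\section{Random substitutions}\label{sec:rs}

Our setting is that of \cite{gs}. Let $\mc A$ be a finite alphabet and $\mc A^+$ the set of non-empty finite words over $\mc A$. We write $|w|$ for the length of a word $w$, and $|w|_v$ for the number of (possibly overlapping) occurrences of $v$ in $w$. For words and sequences alike, $w_{[i,j]}=w_i\cdots w_j$. The left shift on $\mc A^{\Z}$ and on $\mc A^{\N}$, where $\N=\{1,2,\ldots\}$, is denoted by $S$.

\begin{definition}
A \emph{random substitution} $\vartheta$ assigns to every $a\in\mc A$ a finitely supported probability distribution on $\mc A^+$. For $u\in\mc A^+$, the random word $\vartheta(u)$ arises by replacing the letters of $u$ independently, each according to its distribution. Performing this step $n$ times, with fresh random choices each time, gives $\vartheta^n(u)$.
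\end{definition}

If we group the letters of $\vartheta^n(u)$ by their ancestors in $u=u_1\cdots u_m$, we obtain
\[
\vartheta^n(u)\,=\,\vartheta^n(u_1)\cdots\vartheta^n(u_m).
\]
The factors, called \emph{inflation words}, are non-empty and independent, also when some of the letters $u_i$ coincide. A \emph{realisation} of a random word is a value that it takes with positive probability.

\begin{definition}
A word is \emph{legal} if it occurs in a realisation of $\vartheta^n(a)$ for some $n\in\N$ and $a\in\mc A$. The set of legal words of length $\ell$ is denoted by $\mc L^\ell$. The \emph{hull} $\X_\vartheta$ consists of all $x\in\mc A^\Z$ whose finite subwords are legal, and $\mc B_\vartheta$ is its Borel $\sigma$-algebra.
\end{definition}

If $u$ is legal, so is every subword of a realisation of $\vartheta^n(u)$.

\begin{definition}
The \emph{mean substitution matrix} $M$ has the entries $M_{ab}=\E|\vartheta(b)|_a$. We call $\vartheta$ \emph{primitive} if some power of $M$ is strictly positive, and \emph{expanding} if $\PP[|\vartheta(a)|>1]>0$ for some $a\in\mc A$.
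\end{definition}

From now on, $\vartheta$ is expanding and primitive. We use the PF theorem in the following form \cite[Thms.~1.1 and 1.2]{seneta}. A primitive non-negative matrix $A$ has a simple eigenvalue $\rho>0$ with strictly positive right and left eigenvectors $r$ and $l$ such that, with the normalisation $\|r\|_1=l\cdot r=1$,
\[
\lim_{n\to\infty}\rho^{-n}(A^n)_{ij}\,=\,r_i\,l_j .
\]
Let $\lambda$, $R$ and $L$ be these data for $M$. As $\vartheta$ is expanding, we have
\[
\lambda\,=\,\|MR\|_1\,=\,\sum_{a\in\mc A}R_a\,\E|\vartheta(a)|\,>\,1.
\]
Conditioning on the first substitution step shows inductively that $(M^n)_{ab}=\E|\vartheta^n(b)|_a$. Thus, for all large $n$ and all $a,b\in\mc A$, the letter $a$ occurs in some realisation of $\vartheta^n(b)$. Moreover,
\begin{equation}\label{eq:growth}
\lim_{n\to\infty}\lambda^{-n}\,\E|\vartheta^n(a)|\,=\,L_a\,>\,0 .
\end{equation}
In particular, $\E|\vartheta^n(a)|\to\infty$, and $\mc L^\ell$ is non-empty for every $\ell\in\N$.

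\section{Word frequencies in expectation}\label{sec:freq}

The results of this section are known; compare \cite{koslicki}, \cite[Prop.~26]{rs} and \cite[Sec.~3]{gs}. Fix $\ell\in\N$.

\begin{definition}
For $u,v\in\mc L^\ell$, let $N_n(v,u)$ be the number of occurrences of $v$ in $\vartheta^n(u)$ that start in the first inflation word $\vartheta^n(u_1)$. The \emph{induced matrix} $M_\ell$ is indexed by $\mc L^\ell$ and has the entries $(M_\ell)_{vu}=\E N_1(v,u)$.
\end{definition}

This is the matrix called $M_{\vartheta_\ell}$ in \cite{gs}. In $\vartheta^n(u)$, the first inflation word is followed by at least $\ell-1$ letters, so exactly one word from $\mc L^\ell$ starts at each of its positions. At most $\ell-1$ of these occurrences extend beyond its end. Hence,
\begin{equation}\label{eq:count}
\sum_{v\in\mc L^\ell}N_n(v,u)\,=\,|\vartheta^n(u_1)|
\qquad\text{and}\qquad
0\,\leqslant\,N_n(v,u)-|\vartheta^n(u_1)|_v\,\leqslant\,\ell-1 .
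\end{equation}

\begin{lemma}\label{lem:powers}
We have\/ $(M_\ell^n)_{vu}=\E N_n(v,u)$ for all\/ $n\in\N$, and\/ $M_\ell$ is primitive.
\end{lemma}

\begin{proof}
Condition on the first substitution step, and put $w=\vartheta(u)$. The occurrences counted by $N_{n+1}(v,u)$ are those that start in $\vartheta^n(w_i)$ for some $1\leqslant i\leqslant|\vartheta(u_1)|$. Such an occurrence lies inside $\vartheta^n(w_{[i,i+\ell-1]})$, because inflation words are non-empty. A given $z\in\mc L^\ell$ equals $w_{[i,i+\ell-1]}$ for exactly $N_1(z,u)$ of these indices $i$. Therefore,
\[
\E N_{n+1}(v,u)\,=\,\sum_{z\in\mc L^\ell}\E N_n(v,z)\;\E N_1(z,u),
\]
and the first claim follows by induction.

Each $v\in\mc L^\ell$ occurs in a realisation of some $\vartheta^k(b)$. Since $M$ is primitive, it then occurs in a realisation of $\vartheta^n(a)$ for all $a\in\mc A$ and all large $n$. For such $n$, Eq.~\eqref{eq:count} gives $(M_\ell^n)_{vu}\geqslant\E|\vartheta^n(u_1)|_v>0$ for every $u\in\mc L^\ell$.
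\end{proof}

Let $\lambda_\ell$, $R^{(\ell)}$ and $L^{(\ell)}$ be the normalised PF data of $M_\ell$. We set $R^{(\ell)}_v=0$ if $v\in\mc A^\ell$ is not legal.

\begin{prop}\label{prop:freq}
We have\/ $\lambda_\ell=\lambda$ and, for all\/ $a\in\mc A$ and\/ $v\in\mc A^\ell$,
\begin{equation}\label{eq:freq}
\lim_{n\to\infty}\frac{\E|\vartheta^n(a)|_v}{\E|\vartheta^n(a)|}\,=\,R^{(\ell)}_v .
\end{equation}
\end{prop}

\begin{proof}
Eq.~\eqref{eq:freq} is trivial if $v$ is not legal, so let $v\in\mc L^\ell$. Take any $w\in\mc L^\ell$. For large $p$, the letter $a$ occurs in a realisation of $\vartheta^p(w_1)$, and in $\vartheta^p(w)$ it is then followed by at least $\ell-1$ letters. So there is a $u\in\mc L^\ell$ with $u_1=a$. By Lemma~\ref{lem:powers} and the PF theorem,
\[
\lambda_\ell^{-n}\,\E N_n(v,u)\,\xrightarrow{\,n\to\infty\,}\,R^{(\ell)}_v L^{(\ell)}_u .
\]
Summing over $v$ and using Eq.~\eqref{eq:count}, we get $\lambda_\ell^{-n}\,\E|\vartheta^n(a)|\to L^{(\ell)}_u>0$. In view of Eq.~\eqref{eq:growth}, this forces $\lambda_\ell=\lambda$. The quotient of the two limits is $R_v^{(\ell)}$, and replacing $N_n(v,u)$ by $|\vartheta^n(a)|_v$ causes only a bounded error in the numerator, by Eq.~\eqref{eq:count}.
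\end{proof}

\section{Ergodicity of the frequency measure}\label{sec:main}

We first check that the vectors $R^{(\ell)}$ define a measure on the hull.

\begin{prop}\label{prop:measure}
There is a unique probability measure\/ $\mu_\vartheta$ on\/ $(\X_\vartheta,\mc B_\vartheta)$ with
\[
\mu_\vartheta\bigl(\{x\in\X_\vartheta : x_{[k,k+\ell-1]}=v\}\bigr)\,=\,R^{(\ell)}_v
\]
for all\/ $k\in\Z$, $\ell\in\N$ and\/ $v\in\mc A^\ell$. It is shift-invariant.
\end{prop}

\begin{proof}
For every word $w$, the sums $\sum_{b\in\mc A}|w|_{vb}$ and $\sum_{b\in\mc A}|w|_{bv}$ differ from $|w|_v$ by at most $1$. Since $\E|\vartheta^n(a)|\to\infty$, Eq.~\eqref{eq:freq} yields $\sum_{b}R^{(\ell+1)}_{vb}=R^{(\ell)}_v=\sum_{b}R^{(\ell+1)}_{bv}$. By Kolmogorov's extension theorem, the probability vectors $R^{(\ell)}$ are the marginals of a unique shift-invariant measure on $\mc A^\Z$. The complement of $\X_\vartheta$ is a countable union of cylinder sets of illegal words, hence a null set.
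\end{proof}

This is the \emph{frequency measure} of \cite[Prop.~5.3]{gs}. Let $\mu$ be its image under the projection $\pi\colon\X_\vartheta\to\mc A^\N$, $x\mapsto x_1x_2\cdots$. Thus $\mu([v])=R^{(|v|)}_v$, where $[v]=\{x\in\mc A^\N : x_{[1,|v|]}=v\}$.

\begin{remark}\label{rem:one-sided}
As for any stationary sequence, $\mu_\vartheta$ is ergodic as soon as $\mu$ is. Indeed, an invariant set $A\in\mc B_\vartheta$ can be approximated in measure by sets that depend on finitely many coordinates. By invariance, these can be shifted so as to depend on positive coordinates only. So $A=\pi^{-1}B$ up to a null set, for a Borel set $B\subseteq\mc A^\N$ with $\mu(B\,\triangle\,S^{-1}B)=0$. Passing to $\limsup_{j}S^{-j}B$, we may assume that $S^{-1}B=B$.
\end{remark}

For $n\in\N$ and $x\in\mc A^\N$, let $\vartheta^n(x)=\vartheta^n(x_1)\vartheta^n(x_2)\cdots$, with independent factors. To be explicit, take independent random words $W_{i,a}$, for $i\in\N$ and $a\in\mc A$, with $W_{i,a}$ distributed like $\vartheta^n(a)$, and use $W_{i,x_i}$ as the $i$-th factor. Then $\vartheta^n(x)$ is jointly measurable in $x$ and the random choices. Below, $\E$ and $\PP$ refer to these choices, with $x$ held fixed. The next lemma is the equation $M_\ell^nR^{(\ell)}=\lambda^nR^{(\ell)}$, written for all $\ell$ at once.

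\begin{lemma}\label{lem:self}
For every\/ $n\in\N$ and every Borel set\/ $C\subseteq\mc A^\N$,
\begin{equation}\label{eq:self}
\lambda^n\mu(C)\,=\,\int\E\Biggl[\,\sum_{j=0}^{|\vartheta^n(x_1)|-1}1_C\bigl(S^j\vartheta^n(x)\bigr)\Biggr]\diff\mu(x).
\end{equation}
\end{lemma}

\begin{proof}
Both sides are finite measures in $C$, so it is enough to consider $C=[v]$ with $v\in\mc A^\ell$. For $\mu$-almost every $x$, the word $u=x_{[1,\ell]}$ is legal. If $v$ is not legal, both sides therefore vanish. If $v$ is legal, the inner sum is $N_n(v,u)$. By Lemma~\ref{lem:powers} and Proposition~\ref{prop:freq}, the right-hand side then equals $\sum_{u\in\mc L^\ell}(M_\ell^n)_{vu}R^{(\ell)}_u=\lambda^nR^{(\ell)}_v$.
\end{proof}

We can now prove the main result.

\begin{theorem}[{\cite[Thm.~5.9]{gs}}]\label{thm:main}
For every expanding primitive random substitution\/ $\vartheta$, the system\/ $(\X_\vartheta,\mc B_\vartheta,\mu_\vartheta)$ is ergodic under the shift.
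\end{theorem}

\begin{proof}
By Remark~\ref{rem:one-sided}, we have to show that $\mu(B)\in\{0,1\}$ for every Borel set $B\subseteq\mc A^\N$ with $S^{-1}B=B$. Fix a word $v$, and let
\[
q_n\,=\,\min_{a\in\mc A}\frac{\E|\vartheta^n(a)|_v}{\E|\vartheta^n(a)|}.
\]
For given $n$ and $x$, write $\vartheta^n(x)=WZ$, where $W=\vartheta^n(x_1)$ and $Z=\vartheta^n(x_2)\vartheta^n(x_3)\cdots$ are independent. Since $B$ is invariant, $S^j(WZ)\in B$ holds if and only if $Z\in B$, for every $j\geqslant0$. The sum in Eq.~\eqref{eq:self} is thus equal to $|W|\,1_B(Z)$ for $C=B$, and it is at least $|W|_v\,1_B(Z)$ for $C=B\cap[v]$. By independence,
\[
\lambda^n\mu(B\cap[v])
\,\geqslant\,\int\E|W|_v\;\PP[Z\in B]\diff\mu(x)
\,\geqslant\,q_n\int\E|W|\;\PP[Z\in B]\diff\mu(x)
\,=\,q_n\,\lambda^n\mu(B).
\]
Proposition~\ref{prop:freq} gives $q_n\to\mu([v])$, and so
\[
\mu(B\cap[v])\,\geqslant\,\mu(B)\,\mu([v]).
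\]
Summed over all words $v$ of a given length, both sides give $\mu(B)$, so equality holds for every $v$. The measures $\mu(B\cap\cdot\,)$ and $\mu(B)\,\mu$ therefore coincide. Evaluating them at $B$ yields $\mu(B)=\mu(B)^2$.
\end{proof}

\section{Scope of the argument}\label{sec:scope}

By Birkhoff's theorem, it follows that every word $v$ has frequency $R^{(|v|)}_v$ in $\mu_\vartheta$-almost every element of the hull. The exponential deviation bounds that arise along the way in \cite{gs}, and their consequences for individual inflation words and for moving averaging intervals, are additional information which our proof does not provide. On the other hand, we never needed a bound on the length of inflation words.

\begin{remark}
The finite support of the distributions was used only to ensure that $\E|\vartheta(a)|<\infty$ for all $a\in\mc A$. Under this weaker assumption, all statements and proofs in Sections~\ref{sec:rs}--\ref{sec:main} hold without change.
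\end{remark}

Our final example shows that the conclusion cannot be improved to weak mixing, and that Eqs.~\eqref{eq:freq} and \eqref{eq:self} do not imply ergodicity without the independence of $W$ and $Z$.

\begin{example}
On $\mc A=\{a,b\}$, let each letter be replaced by $aa$ or $bb$, with probability $\frac12$ each. Then $\vartheta^n(a)$ consists of $2^{n-1}$ independent blocks, uniformly distributed on $\{aa,bb\}$. By Eq.~\eqref{eq:freq}, we have $\mu_\vartheta=\frac12(\nu+\nu\circ S^{-1})$, where $\nu$ is the law of a bi-infinite sequence of such blocks, placed at the positions $2i,2i+1$ for $i\in\Z$. The set $\{x : x_{2i}=x_{2i+1}\text{ for all }i\in\Z\}$ is $S^2$-invariant and has measure $\frac12$. Hence $\mu_\vartheta$ is ergodic, but not weakly mixing.

Suppose instead that, in each step, a single coin toss decides the image of all letters. Then $\vartheta^n(x)$ is one of the constant sequences $a^\infty$ and $b^\infty$, each with probability $\frac12$. The limits in Eq.~\eqref{eq:freq} still exist and do not depend on the initial letter. They define the measure $\frac12(\delta_{a^\infty}+\delta_{b^\infty})$, which satisfies Eq.~\eqref{eq:self} with $\lambda=2$ and is not ergodic.
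\end{example}

\end{document}
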